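\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\sut}{\mathfrak{su}(2)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{center}
{\LARGE\bf Sub-Riemannian structures on Lie groups\\[2mm] of arbitrary dimension}
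\vskip 0.6cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Agrachev and Barilari classified left-invariant sub-Riemannian structures on three dimensional Lie groups up to local isometry. We determine, in every dimension and rank, which non-isomorphic left-invariant structures are locally isometric. All such coincidences come from two algebraic operations: the modifications of Gordon and Wilson, and an exchange of Iwasawa factors that generalizes the isometry between $SL(2)$ and $A^+(\R)\times S^1$. In rank two we find the exact maximal number of non-isomorphic structures in a local isometry class. In dimension five we list all structures of rank two up to local isometry, and all coincidences between contact structures.
\end{abstract}

{\bf MSC classes}: 53C17 $\cdot$ 53C30 $\cdot$ 22E60

\medskip
{\bf Keywords}: left-invariant sub-Riemannian structures, local isometries, parabolic subalgebras.

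\section{Introduction}

A left-invariant sub-Riemannian structure on a connected Lie group is given by its Lie algebra $\g$, a proper subspace $\Delta\subset\g$ that generates $\g$, and an inner product on $\Delta$. We call these data a \emph{structure} and denote them by $\g$. The \emph{dimension} is $n=\dim\g$ and the \emph{rank} is $\dim\Delta$. The structure is \emph{contact} if $\Delta=\ker\omega$, with $\omega\in\g^*$ and $d\omega$ nondegenerate on $\Delta$.

Two structures are \emph{isomorphic} if a Lie algebra isomorphism maps one Euclidean subspace isometrically onto the other. They are \emph{locally isometric} if a diffeomorphism between open subsets of the groups preserves the distributions and their metrics. A classification up to local isometry therefore has two parts. The algebraic part is to list the structures up to isomorphism. The geometric part is to decide which non-isomorphic structures are locally isometric.

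In dimension three both were done by Agrachev and Barilari \cite[Theorem 1]{AB}, by means of the invariants $\chi,\kappa$ and of canonical frames; see also \cite{FG}. Up to dilations they found exactly one coincidence: $SL(2)$, with the Killing metric on the elliptic plane, is locally isometric to $A^+(\R)\times\R$, where $A^+(\R)$ is the connected affine group of the line. Dimension four is treated in \cite{FG,Al,BM}, and the conformal classification in dimension three in \cite{Bo}.

Here we solve the geometric part in every dimension and rank. The algebraic part contains the classification of non-abelian Lie algebras with few generators, so no list can be expected in general. We carry it out in dimension five for rank two.

\medskip
\emph{Remark.} The closest general results concern Riemannian metrics. Gordon and Wilson \cite{GW85} studied the position of a transitive group in the isometry group, and in \cite{GW88} they solved the isometry problem for solvable groups, extending work of Alekseevskii \cite{Ale}. Compact groups were studied by Ozeki \cite{Oz}. For arbitrary left-invariant distances, isometries of nilpotent groups are affine \cite{KL}, and \cite{CKLNO,KLN} decide which simply connected solvable groups can be made isometric by some choice of metrics. In \cite{CKLNO} the Iwasawa decomposition is also used to produce isometries between non-isomorphic groups. Theorem \ref{t:general} below requires no assumption on the groups, and its proof applies to Riemannian metrics as well.

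\medskip
We now describe the operations. A \emph{model} is a Lie algebra $\f e$ with a subalgebra $\f h$ and a Euclidean subspace $\Delta\subset\f e/\f h$, such that $\f h$ preserves $\Delta$ and acts on it skew-symmetrically, and the preimage of $\Delta$ generates $\f e$. A \emph{complement} is a subalgebra $\g$ with $\f e=\g\oplus\f h$ as vector spaces. It inherits a structure from $\g\simeq\f e/\f h$, and all complements of a model are locally isometric.

A derivation of a structure $\g$ is \emph{orthogonal} if it preserves $\Delta$ and is skew-symmetric on it. Let $\f d$ be the algebra of these derivations. Following \cite{GW88}, we call \emph{modification} of $\g$ any complement of the model $(\g\rtimes\f d,\f d)$.

An \emph{Iwasawa pair} $(\f l,\q)$ is either $(\R,0)$, or consists of a real simple Lie algebra with Iwasawa decomposition $\f l=\f c\oplus\f a\oplus\f n$ and of a proper subalgebra $\q\supset\f a\oplus\f n$ that is complementary in $\f l$ to an ideal of $\f c$. We allow $\f l$ to be compact, and then $\q=0$. A complement is \emph{standard} if it has the form
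\[
\pi^{-1}(\q_1\oplus\dots\oplus\q_s),\qquad \pi:\f e\to\f l_1\oplus\dots\oplus\f l_s,\qquad s\ge0,
\]
where $\pi$ is a surjective homomorphism and the $(\f l_i,\q_i)$ are Iwasawa pairs. Two standard complements of the same model are said to be related by an \emph{exchange}. In all statements structures are considered up to isomorphism.

\begin{theorem}\label{t:general}
Two structures, of any dimension and rank, are locally isometric if and only if they are modifications of two structures related by an exchange. Moreover, in each local isometry class:
\begin{itemize}
\item[(i)] there are finitely many structures whose modifications exhaust the class;
\item[(ii)] the unimodular members are modifications of a single structure, and so are the members with compact Levi factor;
\item[(iii)] at most one member is completely solvable.
\end{itemize}
\end{theorem}

Part (iii) is the sub-Riemannian form of a result of \cite{Ale,GW88}.

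The simplest exchanges have $\dim\f h=1$. Fix a basis of $\slt=\f{sl}(2,\R)$ with
\begin{equation}\label{e:sl}
[Z,P_1]=P_2,\qquad [Z,P_2]=-P_1,\qquad [P_1,P_2]=-Z,
\end{equation}
and let $\f b=\spn\{P_1,P_2-Z\}$. This Borel subalgebra is the Lie algebra of $A^+(\R)$. Suppose that each of the two complements is defined by one of the pairs $(\R,0)$ and $(\slt,\f b)$. We call the exchange a \emph{twist}, a \emph{flip} or a \emph{swap} according as the second pair is used zero, one or two times. For example, the flip in the model $\slt\rtimes\R\ad Z$ replaces \eqref{e:sl} by
\begin{equation}\label{e:flip}
[Z,P_1]=[Z,P_2]=0,\qquad [P_1,P_2]=P_2-Z.
\end{equation}
This is the coincidence found in \cite{FG,AB}.

\begin{theorem}\label{t:moves}
Assume that a structure has dimension at most five, or that its isotropy algebra is abelian. Then every locally isometric structure is obtained from it by finitely many twists, flips and swaps. Without these assumptions the conclusion fails in dimension six.
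\end{theorem}

The isotropy algebra, defined in Section \ref{s:basic}, is abelian in rank two. It is also abelian for a contact structure of any dimension if the skew-symmetric operator representing $d\omega$ on $\Delta$ has simple eigenvalues, because it commutes with this operator. In rank two we can be more precise.

\begin{theorem}\label{t:ranktwo}
Two non-isomorphic structures of rank two are locally isometric if and only if they are related by one flip or one swap. A local isometry class has at most one unimodular member, and at most one member without quotients isomorphic to $\slt$. In dimension $n\ge3$ the largest number of members of a class is exactly
\[
\lfloor n/3\rfloor+1\quad\text{if } n\not\equiv1 \pmod 3,\qquad\qquad \lfloor n/3\rfloor\quad\text{if } n\equiv1\pmod 3.
\]
\end{theorem}

For $n=3$ we recover the pair of \cite{AB}, and for $n=4$ there are no coincidences. We turn to $n=5$. For a nondegenerate symmetric $2\times2$ matrix $B$, let $\f s_B$ be the simple Lie algebra
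\[
[x_1,x_2]=x_3,\qquad [x_1,x_3]=B_{11}x_2-B_{12}x_1,\qquad [x_2,x_3]=B_{12}x_2-B_{22}x_1 .
\]
It is $\sut$ if $B$ is negative definite, and $\slt$ otherwise. Let $\f b_\lambda=\spn\{e_1,e_2\}$ with $[e_1,e_2]=\lambda e_2$. Brackets that are not written are zero.

\begin{theorem}\label{t:list}
Every structure of rank two and dimension five belongs to exactly one of the following families, where $f_1,f_2$ is an orthonormal frame.
\begin{itemize}
\item[(1)] $\f s_B\ltimes\R^2$, with $\f s_B\simeq\slt$ acting in the standard way, and $f_i=x_i+v_i$. The parameters are $B$ and the line spanned by $(v_1,v_2)$ in the plane $(\R^2\oplus\R^2)/\{(x_1w,x_2w):w\in\R^2\}$.
\item[(2)] $\f s_B\oplus\f b_0$, with $f_i=x_i+e_i$.
\item[(3)] $\spn\{f_1,f_2\}\oplus\R[t_1,t_2]/I$, where $I$ is an ideal of codimension three, $[f_1,f_2]=1$, and $[f_i,u]=t_iu$ for $u$ in the second summand.
\item[(4)] $\f s_B\oplus\f b_\lambda$, with $\lambda\neq0$ and $f_i=x_i+e_i$.
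\item[(5)] $\R f_1\ltimes\R[t]/(Q)$, where $Q$ is a monic quartic with $Q(0)\ne0$, $f_2=1$ and $[f_1,u]=tu$.
\item[(6)] $[f_1,f_2]=f_3$, \ $[f_1,f_3]=\tau f_3-\delta f_2+f_4$, \ $[f_1,f_4]=\rho f_4+cf_5$,\\ $[f_1,f_5]=\tau f_5$, \ $[f_2,f_3]=f_5$, \ with $\delta\rho\ne0$.
\item[(7)] $[f_1,f_2]=\lambda f_2+f_3$, \ $[f_1,f_3]=\mu f_3+cf_4+df_5$, \ $[f_1,f_4]=(\lambda+\mu)f_4+cf_5$,\\ $[f_1,f_5]=(2\lambda+\mu)f_5$, \ $[f_2,f_3]=f_4$, \ $[f_2,f_4]=f_5$, \ with $\lambda\mu\neq0$.
\item[(8)] $[f_1,f_2]=f_3$, \ $[f_1,f_3]=f_4$, \ $[f_1,f_4]=\tau f_4-\delta f_3+df_5$, \ $[f_1,f_5]=\tau f_5$,\\ $[f_2,f_3]=\nu f_3+cf_5$, \ $[f_2,f_4]=\nu f_4+c\tau f_5$, \ $[f_2,f_5]=2\nu f_5$, \ $[f_3,f_4]=f_5$,\\ with $\delta c-\nu d=1$.
\end{itemize}
In (1)--(3) every orthonormal frame has the stated form, and in (4)--(8) the frame is unique up to signs. The parameters are determined by the frame. Two structures are locally isometric if and only if they lie in the same family and have the same parameters in suitable frames, or they form one of the following pairs:
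\begin{itemize}
\item[(a)] family (2) with $B=\diag(a^2,a^2)$ and family (3) with $I=(t_1t_2,\ t_1^2-at_1,\ t_2^2-at_1+a^2)$, where $a>0$;
\item[(b)] family (4) with $B=\diag(a^2,a^2-b^2)$, $\lambda=b$, and family (4) with $B=\diag(b^2,b^2-a^2)$, $\lambda=a$, where $a>b>0$.
\end{itemize}
\end{theorem}

The pairs (b) are swaps. They are isometric, non-isomorphic structures on the same group, which does not happen in dimension three.

For contact structures we need one more construction. Take a three dimensional structure $(\g_0,\Delta_0)$, a vector $z\in\g_0\setminus\Delta_0$, and a homomorphism $\sigma:\g_0\to\C$ such that $[x,z]=2\re\sigma(x)\,z$ for all $x\in\g_0$. On $\g=\g_0\oplus\C$ put
\[
[x,w]=\sigma(x)w,\qquad [w,w']=\im(\bar ww')\,z\qquad (x\in\g_0,\ w,w'\in\C),
\]
and let $\Delta$ be the orthogonal sum $\Delta_0\oplus\C$. We call this contact structure \emph{axial}, and we set $\eta=\im\sigma(z)$. If $\eta\ne0$, then $\R z\oplus\C$ is a simple ideal; thus $\g\simeq\sut\oplus\f b$ for $\eta>0$ and $\g\simeq\slt\oplus\f b$ for $\eta<0$.

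For $\eta\le0$ we define a \emph{reduction}, which is completely solvable. If $\eta=0$, replace $\sigma$ by $\re\sigma$. If $\eta<0$, choose $P_1,P_2\in\C$ and $Z\in\R z$ as in \eqref{e:sl}, and replace the bracket of the summand $\slt$ by \eqref{e:flip}. A completely solvable structure is its own reduction.

\begin{theorem}\label{t:contact}
Two non-isomorphic contact structures of dimension five are locally isometric if and only if one of the following holds:
\begin{itemize}
\item[(a)] each is completely solvable or axial with $\eta\le0$, and their reductions are isomorphic;
\item[(b)] both are axial, with the same structure $\g_0$, the same $z$ and the same $\eta>0$;
\item[(c)] they are the complements $\slt\oplus\f b$ and $\f b\oplus\slt$ of $\f h=\R(Z,Z)$ in $\slt\oplus\slt$, for an $\f h$-invariant inner product on $\Delta=\spn\{(P_i,0),(0,P_i):i=1,2\}$.
\end{itemize}
\end{theorem}

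We do not tabulate the isomorphism classes of five dimensional contact structures.

\section{Basic definitions}\label{s:basic}

We refer to \cite{Kn} for Levi and Iwasawa decompositions and for parabolic subalgebras. A Lie algebra is \emph{compact} if it has an invariant inner product. Its subalgebras and quotients are then compact, and its solvable subalgebras are abelian. A solvable Lie algebra is \emph{completely solvable} if every $\ad x$ has only real eigenvalues.

A model $(\f e,\f h)$ defines an invariant sub-Riemannian structure on the local quotient of the corresponding groups. The orbit map of a complement is a local isometry into this quotient. Hence modifications and exchanges preserve the local isometry class.

Now fix a structure, and let $G$ be its simply connected group. Let $\mathrm{Iso}(G)$ be the group of sub-Riemannian isometries and $K$ the stabilizer of the identity. Let $\Gamma$ be the identity component of $\mathrm{Iso}(G)$ and $K_0=K\cap\Gamma$.

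\begin{proposition}\label{p:iso}
$\mathrm{Iso}(G)$ is a Lie group, and $K$ is compact and acts faithfully on $\Delta$. Let $\f i$ and $\f k$ be their Lie algebras. The local isometry class of $G$ consists of the complements of the model $(\f i,\f k)$. Two complements are isomorphic structures if and only if they are conjugate under $K$. The connected subgroup $G'$ defined by a complement satisfies $\Gamma=G'K_0=K_0G'$.
\end{proposition}

\begin{proof}
We use a theorem of Morimoto \cite{Mo}, in the form given in \cite{Gr}: an equiregular sub-Riemannian manifold whose nilpotent approximations at all points are isometric carries a canonical Riemannian metric, which extends the sub-Riemannian one and is preserved by local isometries. On $G$ this metric is left-invariant, hence complete and analytic. A germ of isometry between complete simply connected analytic Riemannian manifolds extends to a global isometry \cite[Ch.~VI, \S6]{KN}. If the germ preserves the sub-Riemannian structures, so does the extension, by analyticity.

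Thus locally isometric structures have isometric simply connected groups. Also $\mathrm{Iso}(G)$ is closed in a Riemannian isometry group, so it is a Lie group and $K$ is compact. An element of $K$ acting trivially on $\Delta$ acts trivially on the quotients of the flag generated by $\Delta$. Its differential is then unipotent and orthogonal, so the element is the identity.

The left translations of a group isometric to $G$ give a complement. Conversely, the group $G'$ of a complement acts by isometries with an open orbit, so it is transitive. Its orbit map is a covering of $G$, hence a diffeomorphism. Finally, an isomorphism between two complements integrates to their groups. Through the orbit maps it becomes an element of $K$ conjugating one to the other, and the converse is clear.
\end{proof}

We call $\f k$ the \emph{isotropy algebra}. Its elements act semisimply with imaginary eigenvalues, and it contains the orthogonal derivations. From now on complements are taken in $(\f i,\f k)$, and conjugation is by $\Gamma$, unless stated otherwise. By Proposition \ref{p:iso}, the conjugates of a complement are isomorphic complements, and they form a compact subset of the Grassmannian.

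\begin{remark}\label{r:twist}
Suppose that two complements lie in a subalgebra $\f f$ and contain $[\f f,\f f]$. Then they are joined by twists. Indeed, the second is the graph over the first of a linear map $\sum_j\varphi_jJ_j$, where $J_j\in\f f\cap\f k$ and the linear forms $\varphi_j$ vanish on $[\f f,\f f]$. Adding one term at a time gives the twists.
\end{remark}

\section{Standard complements}

The aim of this section is to place every complement in a subalgebra that has a standard complement as an ideal. We begin with two lemmas. The first rests on the real form of Borel's fixed point theorem, due to Vinberg \cite{Vi}.

\begin{lemma}\label{l:fix}
Let $\g$ be a complement containing an ideal $\f j$ of $\f i$.
\begin{itemize}
\item[(i)] A solvable subalgebra $\f v\subset\f i/\f j$ that acts on $\f i/\f j$ with real eigenvalues normalizes a conjugate of $\g/\f j$.
\item[(ii)] If $\f u\supset\f j$ is an ideal of $\f i$ and $\f u/\f j$ is nilpotent, then $\f u$ normalizes $\g$ and $[\f u,\f u]\subset\g$.
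\end{itemize}
\end{lemma}

\begin{proof}
By the Pl\"ucker embedding, the conjugates of $\g/\f j$ form a compact invariant subset $X$ of a projective space. If a linear map $A$ has real eigenvalues, then $\lim_{t\to\infty}e^{tA}[v]$ exists and is fixed by all $e^{tA}$. By induction on $\dim\f v$, an ideal of codimension one in $\f v$ has a nonempty fixed set in $X$. This set is compact and invariant under $\f v$, so taking such a limit proves (i).

In (ii), the ideal $\f u$ normalizes a conjugate of $\g$, hence $\g$ itself. The quotient $(\g+\f u)/\g$ is nilpotent and isomorphic to the compact algebra $(\g+\f u)\cap\f k$, so it is abelian.
\end{proof}

The second lemma is essentially Ozeki's theorem \cite{Oz}. We prove the form we need.

\begin{lemma}\label{l:oz}
Let a compact Lie algebra $\f c$ be the direct sum, as a vector space, of subalgebras $\f c_1,\f c_2$. Then $[\f c,\f c]=[\f c_1,\f c_1]\oplus[\f c_2,\f c_2]$, and $[\f c_2,\f c_2]$ has a complementary ideal $\f j$ in $[\f c,\f c]$. If $U$ is complementary, in the centre of $\f c$, to the projection of $\f c_2$, then $\f j\oplus U$ is an ideal complementary to $\f c_2$.
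\end{lemma}

\begin{proof}
Let $C,C_1,C_2$ be the simply connected groups. Each is the product of a compact semisimple group and a vector group. The action $(x,y)\cdot u=xuy^{-1}$ of $C_1\times C_2$ on $C$ preserves a bi-invariant metric and has an open orbit. So the orbit map $C_1\times C_2\to C$ is a covering, hence a diffeomorphism. Comparing the top degrees of nonzero homology gives the first assertion.

The group $\pi_3(C)$ is free abelian with one generator for each simple ideal, and $\pi_3(C_1)\oplus\pi_3(C_2)\to\pi_3(C)$ is an isomorphism. A nonzero term of its determinant matches the simple ideals of $\f c_1$ and $\f c_2$ bijectively with those of $\f c$, so that each projects injectively to its partner. By the first assertion these projections are onto. The other simple ideals of $\f c_2$ commute with a given one, and so they project trivially to its partner. We can therefore take for $\f j$ the sum of the partners of the simple ideals of $\f c_1$. The last assertion follows by counting dimensions.
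\end{proof}

Let $\f r$ and $\f u$ be the radical and the nilradical of $\f i$, so that $[\f i,\f r]\subset\f u$.

\begin{proposition}\label{p:rad}
Let $\g$ be a complement and $\f f=\g+[\f i,\f u]$. There is a complement $\g_1\subset\f f$ such that $[\f f,\f f]\subset\g\cap\g_1$ and $[\f i,\f r]\subset\g_1$.
\end{proposition}

\begin{proof}
Put $W=[\f i,\f u]$ and let $\f s$ be a Levi subalgebra of $\f i$. Then $[\f s,\f r]=[\f s,[\f s,\f r]]\subset W$, and $\f r/W$ is nilpotent.

By Lemma \ref{l:fix}, the projection $\psi:\g+\f u\to\f k$ along $\g$ is a homomorphism with abelian image. It is invariant under the group $G'$ of $\g$. Fix a norm on $\f k$. Since $\Gamma=G'K_0$, the $\Gamma$-invariant seminorm
\[
\|u\|=\sup_{a\in\Gamma}|\psi(\Ad_au)|,\qquad u\in\f u,
\]
is finite. Its kernel $\f u_0$ is the largest ideal of $\f i$ contained in $\g\cap\f u$, and it contains $[\f u,\f u]$. In the next two paragraphs we work modulo $\f u_0$. Then $\f u$ is abelian, and $\Gamma$ preserves a norm on it, hence an inner product. So $W$ is the orthogonal complement of the invariant vectors in $\f u$, and no nonzero vector of $W$ commutes with $\f i$.

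The centralizer of $\f s$ in $\f r$ maps onto the nilpotent algebra $\f r/W$. Hence so does a Cartan subalgebra $\f v$ of this centralizer, and $\f i=(\f s\oplus\f v)+W$. The intersection of the two summands is $\f v\cap W$. It commutes with $\f s$ and with $W$. It also commutes with $\f v$, which acts on it by nilpotent skew-symmetric maps. So it is zero, and the projection $D:\f i\to W$ along $\f s\oplus\f v$ is a derivation. After averaging over $K_0$, $D$ is still a derivation and a projection onto $W$, and it commutes with $\ad\f k$. For $T\in\f k$ and $x\in\f i$ we get $[DT,x]=D[T,x]-[T,Dx]=0$. Thus $D\f k=0$.

Now $1-D$ is an endomorphism of the Lie algebra $\f f=\g+W$. So $\psi\circ(1-D)$ is a homomorphism from $\f f$ to the abelian algebra $\f f\cap\f k$. It is the identity on $\f f\cap\f k$ and vanishes on $W$.

The preimage $\g_1\subset\f i$ of its kernel is a complement containing $W$ and $[\f f,\f f]$. Lemma \ref{l:fix}(ii), applied to $\g_1$ and $W\subset\f r$, gives $[\f r,\f r]\subset\g_1$. Hence $[\f i,\f r]\subset\g_1$.
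\end{proof}

Let $\f l=\f i/[\f i,\f r]$. This algebra is reductive, and $\f k$ embeds in it by Proposition \ref{p:rad}. Fix a Cartan involution $\theta$ of $\f l$, equal to the identity on the centre, whose fixed algebra $\f c$ contains $\f k$. Fix a corresponding Iwasawa decomposition $\f l=\f c\oplus\f a\oplus\f n$. Let $\f m$ be the centralizer of $\f a$ in $\f c$, and let $\f l_\alpha$ be the restricted root spaces.

By a \emph{parabolic} we mean one of the finitely many subalgebras $\p\supset\f m\oplus\f a\oplus\f n$. Let $\p^\flat$ be the subalgebra generated by the root spaces contained in $\p$. It is an ideal of $\p$. The quotient $\bar\p=\p/\p^\flat$ is compact, being a quotient of $\f m\oplus\f a$. We denote images in $\bar\p$ by a bar, and preimages in $\f i$ by a hat.

The next statement is a Lie algebra version of the description of cocompact subgroups by Goto and Wang \cite{GoW} and Witte \cite{Wi}.

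\begin{proposition}\label{p:par}
After conjugating $\g$ and $\g_1$ by the same element, there is a parabolic $\p$ such that $\hat\p^\flat\subset\g_1\subset\f f\subset\hat\p$.
\end{proposition}

\begin{proof}
Let $\q\subset\f l$ be the image of $\g_1$ and $\f v$ its normalizer. Then $\f v$ contains the image of $\f f$. By Lemma \ref{l:fix}(i) we may assume $\f v\supset\f a\oplus\f n$. So $\f v$ is the sum of its intersections with $\f m\oplus\f a$ and with the root spaces.

Suppose $0\ne Y\in\f v\cap\f l_\alpha$ with $\alpha$ negative. Then $Y$ and $\theta Y\in\f n$ generate a copy of $\slt$ in $\f v$. Its Weyl element preserves $\f v$ and maps $\f l_{-\alpha}$ onto $\f l_\alpha$, so $\f l_\alpha\subset\f v$. It follows that $\p=\f v+\f m$ is a subalgebra, hence a parabolic. Finally, $\f a$ acts diagonalizably with real eigenvalues on the compact algebra $\f v/\q\simeq\f v\cap\f k$, so it acts trivially. Thus $\q$ contains all root spaces of $\p$.
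\end{proof}

In this situation we say that $\g$ is \emph{adapted} to $\p$. With $\f k_\p=\f k\cap\p$ we then have
\begin{equation}\label{e:dec}
\f l=\p+\f k,\qquad \f k_\p\cap\p^\flat=0,\qquad \bar\p=\bar\q\oplus\bar{\f k}_\p .
\end{equation}

\begin{proposition}\label{p:std}
If some complement is adapted to $\p$, then there is a standard complement $\g_\p$ which is an ideal of $\hat\p$. Its image $\q_0\subset\f l$ contains $\f a+\p^\flat$.
\end{proposition}

\begin{proof}
The space $\p^\flat\cap(\f m\oplus\f a)$ is a sum of spaces $[\f l_\alpha,\f l_{-\alpha}]$, so it is $\theta$-stable. Hence $\bar\p=\bar{\f m}\oplus\bar{\f a}$, with $\bar{\f a}$ central. Since $\theta$ fixes $\f k$, we have $\bar{\f k}_\p\subset\bar{\f m}$.

Apply Lemma \ref{l:oz} to \eqref{e:dec}, to get an ideal $\f j\oplus U$ complementary to $\bar{\f k}_\p$. Let $\f l_i$ be the simple ideals of $\f l$. Then $\bar\p$ is the direct sum of the centre of $\f l$ and of the images of the $\p\cap\f l_i$. We may choose $U$ containing $\bar{\f a}$ and spanned by vectors each of which lies in one of these summands. The preimage $\q_0\subset\p$ of $\f j\oplus U$ is an ideal of $\p$, complementary to $\f k$ in $\f l$. It has the form $U_0\oplus\bigoplus_i\q_i$, with $U_0$ central and $\q_i\subset\f l_i$.

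Since $\q_0\supset\f a\oplus\f n$ and $\f k\subset\f c$, we have
\begin{equation}\label{e:c}
\q_0=(\q_0\cap\f c)\oplus\f a\oplus\f n,\qquad \f c=\f k\oplus(\q_0\cap\f c).
\end{equation}
By Lemma \ref{l:oz} there is a homomorphism $\f c\to\q_0\cap\f c$ that is the identity on $\q_0\cap\f c$. Restrict it to $\f c\cap\f l_i$ and project to $\q_i\cap\f c$. The kernel of the resulting map is an ideal of $\f c\cap\f l_i$ complementary to $\q_i$ in $\f l_i$. So $(\f l_i,\q_i)$ is an Iwasawa pair unless $\q_i=\f l_i$. Dividing $\f l$ by $U_0$ and by the ideals with $\q_i=\f l_i$, we see that $\g_\p=\hat\q_0$ is standard.
\end{proof}

\section{Proof of Theorem \ref{t:general}}

Every member of the class is isomorphic to a complement $\g$ adapted to some parabolic $\p$. We have $\g\subset\hat\p=\g_\p\rtimes\f k_\p$, and $\f k_\p$ acts faithfully on $\g_\p$ by orthogonal derivations. So $\g$ is a modification of $\g_\p$. We fix one $\g_\p$ for each parabolic that occurs. These are finitely many standard complements of the same model. This proves the main assertion and (i).

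We turn to (ii). If $\p$ is not the minimal parabolic, then $\p^\flat$ contains a copy of $\slt$. Since $\g$, $\f f$ and $\g_1$ have the same Levi factor, a complement with compact Levi factor can only be adapted to the minimal parabolic.

Let now $\g$ be unimodular and $x\in\g$. Then $\ad x$ has zero trace on $\g$, and it vanishes on $\f f/\g$. It also has zero trace on $\hat\p/\f f$, which is a quotient of the compact algebra $\bar\p$ as a module. The elements of $\f k_\p$ have zero trace on $\hat\p$ as well, so $\hat\p$ is unimodular. Take $H\in\f a$ in the open positive chamber and lift it to a Levi subalgebra of $\f i$. The lift has zero trace on $[\f i,\f r]$, so $\tr\ad_\p H=0$. This forces $\p=\f l$, and (ii) follows.

For (iii), let $\g,\g'$ be completely solvable and adapted to the minimal parabolic $\p$. The ideal $\f j$ in the proof of Proposition \ref{p:std} has the dimension of $[\bar\q,\bar\q]=0$, so $\g_\p$ is solvable. The projections of $\g$ and $\g'$ to $\f k_\p$ along $\g_\p$ are abelian. After conjugating $\g'$ by an element of $\exp\f k_\p$, both complements lie in a solvable algebra $\f e=\g_\p\rtimes\f t$, with $\f t\subset\f k_\p$ abelian.

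The quotient $\f e/\hat\p^\flat$ is compact, hence abelian, so $[\f e,\f e]\subset\f f\subset\f e$. As $\g$ is an ideal of $\f f$, it acts nilpotently on $\f e/\g$. Thus $\g$ acts on $\f e$ with real eigenvalues, and the same holds for $\g'$. By Lie's theorem the elements of $\f e$ with real eigenvalues form a subspace. It meets $\f t$ trivially, so it equals both $\g$ and $\g'$. \qed

\section{Proof of Theorem \ref{t:moves}}

Take two complements. By Remark \ref{r:twist} and Propositions \ref{p:rad} and \ref{p:par}, up to twists and conjugation they are $\hat\q$ and $\hat\q'$, with $\p^\flat\subset\q\subset\p$ and $\p'^\flat\subset\q'\subset\p'$. Write $\f l=\f s\oplus\f l_*$, where $\f s=\slt^r$ is the sum of the ideals isomorphic to $\slt$. We first find, after a further conjugation, a subalgebra $\f v\subset\f l_*$ such that
\begin{equation}\label{e:v}
\q+\q'\subset\f s\oplus\f v,\qquad [\f v,\f v]\subset\q\cap\q'.
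\end{equation}

\subsection{Case $\f k$ abelian}
Lemma \ref{l:oz}, applied to \eqref{e:dec} and \eqref{e:c}, gives $[\p,\p]\subset\q$ and $[\f c,\f c]\subset\p$. All conjugates of $\p$ are conjugate under $\exp\f c$. So $[\f c,\f c]$ lies in their intersection, which is an ideal of $\f l$. Hence a simple ideal not contained in $\p$ has an abelian maximal compact subalgebra, and is isomorphic to $\slt$. Thus $\f l_*\subset\p$. The same applies to $\p'$, and \eqref{e:v} holds with $\f v=\f l_*$.

\subsection{Case $n\le5$}
By Proposition \ref{p:std}, $\dim(\f a+\p^\flat)\le5$. Let $\f l_i\subset\f l_*$ be a noncompact simple ideal, and suppose that $\p$ contains a negative root space of $\f l_i$. If $\f l_i$ has real rank one, then $\p^\flat\supset\f l_i$ and $\dim\f l_i\ge6$. Otherwise $(\f a\oplus\f n)\cap\f l_i$ already has dimension at least five. Both cases are impossible. Denoting intersections with $\f l_*$ by a star, we conclude that
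\[
\p\cap\f l_*=\p'\cap\f l_*=\f m_*\oplus\f a_*\oplus\f n_* .
\]
So $[\bar\p,\bar\p]$ is identified with $[\f m_*,\f m_*]$. Put $\f k_1=\f k\cap[\f m_*,\f m_*]$. Since $\f k_\p\subset\f{so}(2)^r\oplus\f m_*$, we have $[\f k_\p,\f k_\p]\subset\f k_1\subset\f k_\p$. Lemma \ref{l:oz} then gives $\f k_1=[\f k_\p,\f k_\p]$ and
\[
[\f m_*,\f m_*]=[\bar\q,\bar\q]\oplus\f k_1=[\bar\q',\bar\q']\oplus\f k_1 .
\]
There are three possibilities.
\begin{itemize}
\item[(i)] $\f k_1=0$. Then \eqref{e:v} holds with $\f v=\f m_*\oplus\f a_*\oplus\f n_*$.
\item[(ii)] $\f k_1=[\f m_*,\f m_*]$. Then $\q$ and $\q'$ have abelian projections to $\f m_*$. After conjugating $\q'$ by an element of $\exp\f m_*$, they lie in the same maximal abelian subalgebra $\f t$. Take $\f v=\f t\oplus\f a_*\oplus\f n_*$.
\item[(iii)] Both summands are nonzero. Then $\g_\p$ has a compact simple quotient, so $\g_\p=\sut\oplus\f r_0$ with $\dim\f r_0\le2$. The compact semisimple algebra $\f k_1$ acts faithfully by derivations, so it acts as $\ad\sut$. A generating subspace invariant under $\ad\sut$ contains $\sut$ and projects onto $\f r_0$. Hence $\Delta=\g_\p$, which is excluded.
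\end{itemize}

\subsection{The chain of exchanges}
We now work in $(\f s\oplus\f v)/[\f v,\f v]=\f s\oplus\f z$, where $\f z$ is abelian. The algebra $\f k\cap(\f s\oplus\f v)$ embeds in it, with image $\f h\subset\f{so}(2)^r\oplus\f z$, and $\q,\q'$ are complementary to $\f h$.

The algebra $\p\cap\f s$ is a sum of copies of $\slt$ and of $\f b$. The complement $\q$ lies in $(\p\cap\f s)\oplus\f z$ and contains its derived algebra. Since $\f b\cap\f{so}(2)=0$, the space $\f h\cap\p\cap\f s$ lies in the sum of the copies of $\slt$, hence in $\q$, and so it is zero. Therefore there is a complement of the form $(\p\cap\f s)\oplus U$ with $U\subset\f z$. By Remark \ref{r:twist} we may assume that $\q$ has this form, and similarly for $\q'$.

Each of $\q,\q'$ is now an intersection of $\dim\f h$ hyperplanes of the two kinds
\[
\{x:\ \text{the $i$-th component of $x$ lies in }\f b\},\qquad \f s\oplus\ker\lambda\quad(\lambda\in\f z^*).
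\]
All these hyperplanes are subalgebras. An intersection of $\dim\f h$ of them is a complement exactly when their equations restrict to a basis of $\f h^*$. By the Steinitz exchange lemma we can pass from $\q$ to $\q'$ through complements, replacing one hyperplane at a time. At each step the unchanged hyperplanes intersect in a subalgebra $\f e$ with $\dim(\f e\cap\f h)=1$. Each of the two complements is the preimage of $\f b$ or of $0$ under a surjection of $\f e$ onto $\slt$ or $\R$. Taking preimages in $\f i$, the step is a twist, a flip or a swap.

For the last assertion of the theorem take $\g=\f{sl}(2,\C)$ and $\Delta=i\,\sut$ with the Killing form. The model $\g\rtimes\ad\sut\simeq\g\oplus\sut$ has the complement $(\f a\oplus\f n)\oplus\sut$. It cannot be reached by twists, flips and swaps, because these preserve the simple Levi factors other than $\f{sl}(2,\R)$. \qed

\section{Proof of Theorem \ref{t:ranktwo}}\label{s:two}

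If $\f k=0$ the class has one member. Otherwise $\f k=\R J$. We lift $\Delta$ to a $K$-invariant plane in $\f i$, and normalize $J$ and an orthonormal frame so that
\[
[J,f_1]=f_2,\qquad [J,f_2]=-f_1 .
\]
The vectors $J,f_1,f_2$ generate $\f i$. In particular the eigenvalues of $\ad J$ lie in $i\mathbb Z$.

Let $\g$ be a complement adapted to $\p$. If $\f f=\f i$, then $\g$ is an ideal. Otherwise $\g=\g_1=\hat\q$. If moreover $J\in\p$, then $\p=\f l$, and $\g$ is again an ideal by Lemma \ref{l:oz}. In the remaining case $\q=\p$ is a parabolic of codimension one. So every complement is an ideal, or the preimage of a Borel subalgebra under a surjection $\f i\to\slt$.

A complement that is an ideal contains $[J,\f i]$, hence $f_1$ and $f_2$, and it is generated by them. So the number $\varepsilon$ of such complements is $0$ or $1$.

Let $r$ be the number of ideals isomorphic to $\slt$ in $\f i/\f r$, and let $\pi_1,\dots,\pi_r:\f i\to\slt$ be the projections. Each $\pi_j(J)$ is nonzero, since otherwise $\pi_j$ would vanish on all three generators. So it is elliptic, and each $\pi_j$ gives one conjugacy class of complements. After composing with an automorphism of $\slt$,
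\begin{equation}\label{e:aj}
\pi_j(J)=Z,\qquad \pi_j(f_1)=a_jP_1,\qquad \pi_j(f_2)=a_jP_2,\qquad a_j>0 .
\end{equation}
The $a_j$ are distinct, because they determine the $\pi_j$. They measure the Killing form of $\slt$ against the metric of $\Delta$, so $K$ preserves each $\ker\pi_j$. By Proposition \ref{p:iso} the class has exactly $r+\varepsilon$ members, and any two are related by a flip or a swap.

The complements $\pi_j^{-1}(\f b)$ are not unimodular, as we saw in the proof of Theorem \ref{t:general}(ii). Each has $r-1$ Levi factors $\slt$, while the ideal complement has $r$. This proves the second assertion.

If $\varepsilon=0$, then $3r\le n+1$. If $\varepsilon=1$, then $3r\le n$. In the latter case $n\ne3r+1$: otherwise the ideal complement would be $\slt^r\oplus\R$, whose abelianization is not a quotient of the irreducible $J$-module $\Delta$. These facts give the upper bound.

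To see that it is attained, we exhibit structures with an orthogonal derivation $J\ne0$, so that $\varepsilon=1$. Fix $r\ge1$ and distinct $a_1,\dots,a_r>0$. In $\f s=\slt^r$ put $y_i=(a_1P_i,\dots,a_rP_i)$ and $Z_0=(Z,\dots,Z)$. The subalgebra generated by $y_1,y_2$ maps onto each factor, with distinct kernels, so it is $\f s$.
\begin{itemize}
\item For $n=3r$ take $\g=\f s$, $f_i=y_i$ and $J=\ad Z_0$.
\item For $n=3r+2$ take $\g=\f s\oplus\f b_0$ and $f_i=y_i+e_i$. Extend $J$ by the rotation of $\f b_0$.
\item For $n=3r+4$ take $\g=\f s\ltimes\C^2$, where the first factor acts in the standard way. Let $J$ be the sum of $\ad Z_0$ and of multiplication by $3i/2$ on $\C^2$. Its eigenvalues on $\C^2$ are $i$ and $2i$. Choose $w\ne0$ with $Jw=iw$, and put $f_1=y_1+w$, $f_2=y_2+iw$.
\end{itemize}
Only in the last case is generation not immediate. The subalgebra generated is $J$-stable and maps onto $\f s$. It meets $\C^2$ in a complex submodule, that is, in $0$ or in $\C^2$. In the first case it equals $e^{\ad v}\f s$ for a unique $v\in\C^2$. Stability under $J$ then gives $Jv=0$, so $v=0$, contradicting $w\neq0$.

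Each of these classes has $r+1$ members. This covers every $n$ except $n=4$, where the bound is $1$. \qed

\section{Proof of Theorem \ref{t:list}}

We first classify up to isomorphism. Since $\Delta$ generates, $[\g,\g]$ has codimension at most two. When the codimension is one, we fix the frame up to signs by requiring $f_2\in[\g,\g]$.

\subsection{Case $\g$ not solvable}
The Levi factor has dimension three. Half of its Killing form, which we call $B$, satisfies $[x,[y,w]]=B(x,y)w-B(x,w)y$. It follows that two vectors generate the Levi factor exactly when their Gram matrix is nondegenerate. So the projections $x_1,x_2$ of $f_1,f_2$ identify it with $\f s_B$.

If it acts trivially on the radical, then $f_1,f_2$ generate $\g$ exactly when their projections generate both summands. This gives (2) and (4). Otherwise $\g=\slt\ltimes\R^2$ and $f_i=x_i+v_i$. These vectors generate unless they lie in a Levi subalgebra, that is, unless $v_i=x_iw$ for some $w$. Changing the Levi subalgebra adds such a pair to $(v_1,v_2)$, and the automorphisms of the module $\R^2$ are scalars. This gives (1).

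\subsection{Case $\g$ solvable, $\dim[\g,\g]=4$}
Put $\f n=[\g,\g]$ and $D=\ad f_1|_{\f n}$. The ideal $\f n$ is nilpotent and is generated, as an ideal, by $f_2$. So $f_2$ is a cyclic vector for $D$ on $\f n/[\f n,\f n]$. Moreover $D$ is invertible on this space, since $\f n=D\f n+[\f n,\f n]$. Conversely, any triple $(\f n,D,f_2)$ with these properties defines a structure of this type. There are three nilpotent Lie algebras of dimension four.
\begin{itemize}
\item[(i)] If $\f n$ is abelian we get (5), where $Q$ is the characteristic polynomial of $D$.
\item[(ii)] Let $\f n$ be the sum of the Heisenberg algebra and $\R$. Let $\tau,\delta$ be the trace and determinant of $D$ on the quotient by the centre. Put $f_3=Df_2$, $f_4=Df_3-\tau f_3+\delta f_2$ and $f_5=[f_2,f_3]$. By cyclicity $f_2,\dots,f_5$ is a basis, and $f_4,f_5$ span the centre. Hence $Df_4=\rho f_4+cf_5$, and we get (6).
\item[(iii)] Let $\f n$ be filiform. It has a unique abelian ideal $\f v$ of dimension three, and $f_2\notin\f v$ by cyclicity. Let $\lambda$ be the eigenvalue of $D$ on $\f n/\f v$. Then $f_3=Df_2-\lambda f_2$, $f_4=[f_2,f_3]$, $f_5=[f_2,f_4]$ is a basis of $\f v$. Writing $Df_3$ in this basis and using the Leibniz rule, we get (7).
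\end{itemize}
In (6) and (7) the formulas define a derivation for all values of the parameters, and the stated inequalities express its invertibility on $\f n/[\f n,\f n]$.

\subsection{Case $\g$ solvable, $\dim[\g,\g]=3$}
Now $\f n=[\g,\g]$ is generated as an ideal by $f_3=[f_1,f_2]$. So $\f n/[\f n,\f n]$ is a cyclic $\R[t_1,t_2]$-module with generator $f_3$, where $t_i$ acts as $\ad f_i$. If $\f n$ is abelian we get (3), with $I$ the annihilator of $f_3$.

Otherwise $\f n$ is the Heisenberg algebra. There is a unit vector $f_2\in\Delta$, unique up to sign, with $[f_2,f_3]\in\R f_3+[\f n,\f n]$. Then $f_3$, $f_4=[f_1,f_3]$, $f_5=[f_3,f_4]$ is a basis of $\f n$. Define $\nu,c,\tau,\delta,d$ by the formulas for $[f_2,f_3]$ and $[f_1,f_4]$ in (8). The Jacobi identity says that $\ad f_1,\ad f_2$ are derivations of $\f n$ with commutator $\ad f_3$. The Leibniz rule and the value of the commutator on $f_3$ give the other brackets in (8). The commutator then vanishes on $f_5$, and its value on $f_4$ is $(\delta c-\nu d)f_5$. So the only remaining condition is $\delta c-\nu d=1$.

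\subsection{Local isometries}
By Section \ref{s:two}, a class with more than one member has $(\varepsilon,r)=(1,1)$ or $(0,2)$.

In the first case the ideal complement is not solvable and has a derivation $J$ rotating $\Delta$. This excludes (4), where $\Delta\cap[\g,\g]$ is an invariant line. It also excludes (1), where $J$ would have eigenvalues $\pm i/2$ on $\R^2$. So we are in (2), with $x_i=aP_i$ by \eqref{e:aj}. Write $J=Z+R$, where $R$ commutes with $\slt$ and rotates $\f b_0$. The other complement is $\f b\oplus(\R R\ltimes\f b_0)$, with frame
\[
f_1=aP_1+e_1,\qquad f_2-aJ=a(P_2-Z)-aR+e_2 .
\]
Its derived algebra is abelian of dimension three, and the frame acts on it with joint eigenvalues $(a,0)$ and $(0,\pm ia)$. The ideal of these three points is the one in (a).

In the second case $\f i=\slt\oplus\slt$, $J=(Z,Z)$ and $f_i=(aP_i,bP_i)$ with $a\ne b$. The complement $\slt\oplus\f b$ has frame
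\[
f_1=(aP_1,bP_1),\qquad f_2-bJ=(aP_2-bZ,\ b(P_2-Z)).
\]
So $B=\diag(a^2,a^2-b^2)$ and $\lambda=b$. The other complement is obtained by interchanging $a$ and $b$, which gives (b). Conversely, these two models show that the pairs (a) and (b) are locally isometric. \qed

\section{Proof of Theorem \ref{t:contact}}

By Theorem \ref{t:moves} and its proof, it suffices to examine twists, flips and swaps in subalgebras $\f e=\g\oplus\R J$ of $\f i$, with $0\neq J\in\f k$. We use two facts. First, $\Delta$ contains no nonzero ideal of $\g$, since such an ideal would lie in the kernel of $d\omega$. Second, $J$ acts trivially on the line $\g/\Delta$, so its image lies in $\Delta$.

We claim that $\g$ is axial if and only if it has an orthogonal derivation $J$ of rank two. On an axial structure, take multiplication by $i$ on $\C$ and zero on $\g_0$. Conversely, given $J$, put $\g_0=\ker J$, and identify $J\g$ isometrically with $\C$, so that $J$ is a multiple of $i$. The subalgebra $\g_0$ commutes with $J$, so it acts on $\C$ through a homomorphism $\sigma:\g_0\to\C$. The vector $z=[1,i]$ lies in $\g_0$, and the Jacobi identity gives $[x,z]=2\re\sigma(x)z$. Since $d\omega(\g_0,\C)=0$, the contact condition says that $z\notin\Delta$ and that $\Delta\cap\g_0$ generates $\g_0$. This proves the claim.

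\medskip
\emph{Twists.} Here $J$ is a derivation of $\g$. The other complement is $\{x+\varphi(x)J\}$, where $\varphi\ne0$ vanishes on $[\g,\g]+J\g$. If $J$ had rank four, $\varphi$ would be a multiple of $\omega$, which does not vanish on $[\g,\g]$. So $\g$ is axial, and the twist replaces $\sigma$ by $\sigma+i\varphi$. Every homomorphism $\varphi:\g_0\to\R$ with $\varphi(z)=0$ can occur. Thus the twists by $J$ produce exactly the axial structures with the same $\g_0$, $z$ and $\eta$.

\medskip
\emph{Flips.} Let $\g$ be the complement that is an ideal. It has a quotient $\slt$ on which $J$ acts nontrivially. It is not $\slt\oplus\R^2$, where $\Delta$ would meet the centre. It is not $\slt\ltimes\R^2$, where $J$ would be invertible on the ideal $\R^2$, so that $\R^2\subset\Delta$. Hence $\g=\slt\oplus\f b$. All derivations of this algebra are inner, and those of $\f b$ have real eigenvalues, so we may assume $J=\ad Z$. Therefore $\g$ is axial with $\eta<0$, and the other complement is its reduction.

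\medskip
\emph{Swaps.} If the two surjections $\f e\to\slt$ have the same kernel, the complements are conjugate. Otherwise $\f e=\slt\oplus\slt$, and we may assume $J=(Z,\gamma Z)$ with $\gamma>0$. Then $\Delta=\Delta_1\oplus\Delta_2$, where $\Delta_1$ and $\Delta_2$ are spanned by the $(P_i,0)$ and the $(0,P_i)$. In the complement $\g=\slt\oplus\f b$ we have $\Delta_1=\Delta\cap\slt$, and $\Delta_2$ is its $d\omega$-orthogonal in $\Delta$. An orthogonal derivation of $\g$ must be a multiple of $\ad Z$, which rotates $\Delta_1$ and kills $\Delta_2$. So $\g$ is axial if and only if $\Delta_1\perp\Delta_2$, and the same holds for the other complement.

Suppose that $\Delta_1$ and $\Delta_2$ are not orthogonal. Then they are isomorphic $J$-modules, so $\gamma=1$. Moreover $J$ is, up to a factor, the only element of $\f k$ that preserves both planes. Otherwise some nonzero element would rotate $\Delta_1$ and kill $\Delta_2$, forcing orthogonality. So $\f e$ is determined by $\g$, and swaps lead to at most one other structure.

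\medskip
We can now conclude. Reductions are twists or flips, so each of (a), (b), (c) implies local isometry. Conversely, the set of structures that are completely solvable or axial with $\eta\le0$ is stable under the three operations. If a class meets this set, it is contained in it, and Theorem \ref{t:general}(iii) gives (a).

If a class contains an axial structure with $\eta>0$, its Lie algebra is $\sut\oplus\f b$, so only twists apply. Its orthogonal derivations lie in $\ad\sut$ and preserve the plane $\C=\Delta\cap\sut$, so they are multiples of $\ad z$. This gives (b). In every other class no member is axial. Then only swaps apply, and we get (c). \qed

{\small
\begin{thebibliography}{99}

\bibitem{AB} A.~Agrachev and D.~Barilari. Sub-Riemannian structures on 3D Lie groups. \emph{J. Dyn. Control Syst.}, 18:21--44, 2012.

\bibitem{Ale} D.~V. Alekseevskii. Conjugacy of polar factorizations of Lie groups. \emph{Math. USSR-Sb.}, 13:12--24, 1971.

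\bibitem{Al} D.~M. Almeida. Sub-Riemannian homogeneous spaces of Engel type. \emph{J. Dyn. Control Syst.}, 20:149--166, 2014.

\bibitem{BM} I.~Beschastnyi and A.~Medvedev. Left-invariant sub-Riemannian Engel structures: abnormal geodesics and integrability. arXiv:1611.03634.

\bibitem{Bo} F.~Boarotto. Conformal equivalence of sub-Riemannian 3D contact structures on Lie groups. arXiv:1412.2358.

\bibitem{CKLNO} M.~G. Cowling, V.~Kivioja, E.~Le Donne, S.~Nicolussi Golo, and A.~Ottazzi. From homogeneous metric spaces to Lie groups. arXiv:1705.09648.

\bibitem{FG} E.~Falbel and C.~Gorodski. Sub-Riemannian homogeneous spaces in dimensions 3 and 4. \emph{Geom. Dedicata}, 62:227--252, 1996.

\bibitem{GW85} C.~S. Gordon and E.~N. Wilson. The fine structure of transitive Riemannian isometry groups.~I. \emph{Trans. Amer. Math. Soc.}, 289:367--380, 1985.

\bibitem{GW88} C.~S. Gordon and E.~N. Wilson. Isometry groups of Riemannian solvmanifolds. \emph{Trans. Amer. Math. Soc.}, 307:245--269, 1988.

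\bibitem{GoW} M.~Goto and H.-C. Wang. Non-discrete uniform subgroups of semisimple Lie groups. \emph{Math. Ann.}, 198:259--286, 1972.

\bibitem{Gr} E.~Grong. Canonical connections on sub-Riemannian manifolds with constant symbol. arXiv:2010.05366.

\bibitem{KL} V.~Kivioja and E.~Le Donne. Isometries of nilpotent metric groups. arXiv:1601.08172.

\bibitem{KLN} V.~Kivioja, E.~Le Donne, and S.~Nicolussi Golo. Metric equivalences of Heintze groups and applications to classifications in low dimension. arXiv:2104.00368.

\bibitem{Kn} A.~W. Knapp. \emph{Lie groups beyond an introduction}. Second edition, Birkh\"auser, 2002.

\bibitem{KN} S.~Kobayashi and K.~Nomizu. \emph{Foundations of differential geometry, Vol.~I}. Interscience, 1963.

\bibitem{Mo} T.~Morimoto. Cartan connection associated with a subriemannian structure. \emph{Differential Geom. Appl.}, 26:75--78, 2008.

\bibitem{Oz} H.~Ozeki. On a transitive transformation group of a compact group manifold. \emph{Osaka J. Math.}, 14:519--531, 1977.

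\bibitem{Vi} E.~B. Vinberg. The Morozov--Borel theorem for real Lie groups. \emph{Dokl. Akad. Nauk SSSR}, 141:270--273, 1961.

\bibitem{Wi} D.~Witte. Cocompact subgroups of semisimple Lie groups. \emph{Contemp. Math.}, 110:309--313, 1990.

\end{thebibliography}
}

\end{document}
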